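\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\W}{\langle\p(\X,\Y)\rangle}
\newcommand{\BXY}{\mathfrak{B}^{\X}_{\Y}}
\newcommand{\ob}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
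\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}

\title{Special precovers in comma categories by a single pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T:\B\to\A$ be a right exact functor between abelian categories. Hu and Zhu
showed how special precovering classes in $\A$ and $\B$ correspond to special
precovering classes in the comma category $(T\downarrow\A)$, and obtained a
transfer theorem for special Gorenstein projective precovers. We give a short,
self-contained proof of their theorem, in which the required precover is
produced by one pullback and no cotorsion pairs occur. The proof needs fewer
hypotheses: special precovers ascend to $(T\downarrow\A)$ with no further
exactness condition on $T$, and the Gorenstein projective statement holds
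without enough injective objects. As an application, the latter statement holds
for finitely generated modules over suitable noetherian triangular matrix rings.
\end{abstract}

\maketitle

\section{Introduction}

A right exact functor $T:\B\to\A$ glues two abelian categories into a third one,
the \emph{comma category} $(T\downarrow\A)$, whose objects
$\ob{A}{B}_\varphi$ are the morphisms $\varphi:T(B)\to A$ (see \cite{FGR} and
Definition \ref{df:comma}). The basic example is the module category of a
triangular matrix ring, where $T$ is a tensor functor. Taking $T$ to be an
identity functor gives the category of morphisms of an abelian category.

Special precovers are the approximations that appear in Salce's theory of
cotorsion pairs \cite{Salce}, and it is natural to ask whether their existence
survives gluing. Hu and Zhu \cite[Theorem 1.1]{HZ} answered this question for
comma categories; see Mao \cite{Mao} for triangular matrix rings. Later papers
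treat the dual situation \cite{YHW}, functor categories \cite{DLLX},
recollements \cite{HZZ,YQ} and cleft extensions \cite{RWZ}. These papers work
through cotorsion pairs, and the completeness theorems of \cite{HZZ,YQ} assume
heredity as well as an exactness condition on the gluing functor.

The aim of this paper is to prove the theorem of Hu and Zhu directly.

Their proof has to overcome two difficulties. First, a special precovering class
need not be the left half of a cotorsion pair, since it need not be closed under
direct summands. They therefore enlarge the given classes, compute both
orthogonals of the induced class, glue the resulting complete cotorsion pairs,
and finally add correcting summands in order to return to the original classes.
Second, their gluing builds special preenvelopes by applying $T$ to a short exact
sequence, so $T$ has to preserve that sequence. Neither difficulty arises if one
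builds the precover itself. Given $\ob{A}{B}_\varphi$, we take a special precover
$Y\to B$ and factor the composite $T(Y)\to T(B)\to A$ by one pullback. The
pullback is the one from Salce's lemma \cite{Salce}, in the form used by Hovey
\cite[Section 5]{Hovey} to factor morphisms.

We fix some terminology before stating the result. Throughout, $\A$ and $\B$ are
abelian categories with enough projective objects, $T:\B\to\A$ is an additive
right exact functor, and $\C=(T\downarrow\A)$. Classes of objects are closed
under isomorphisms, and $\X\subseteq\A$ and $\Y\subseteq\B$ are classes
containing $0$.

Write $\X^\perp$ for the class of objects $N$ with $\Ext^1(X,N)=0$ for all
$X\in\X$. It is closed under extensions and direct summands. A \emph{special
$\X$-precover} of $A$ is an epimorphism $X\to A$ with $X\in\X$ and kernel in
$\X^\perp$, and $\X$ is \emph{special precovering} if every object has one. The
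functor $T$ is \emph{$\Y$-exact} if it preserves every short exact sequence whose
last term lies in $\Y$. Put $\p(A,B)=\ob{A\oplus T(B)}{B}$, with the inclusion of
$T(B)$ as structure map. Then $\W$ denotes the class of all $E\in\C$ admitting an
exact sequence
\[
0\to\p(X',Y')\to E\to\p(X'',Y'')\to0
\qquad(X',X''\in\X,\ \ Y',Y''\in\Y).
\]

A \emph{complete projective resolution} is an exact complex $P^\bullet$ of
projective objects such that $\Hom(P^\bullet,P')$ is exact for every projective
$P'$. Its cycle objects $Z^i(P^\bullet)$ are called \emph{Gorenstein projective},
and $\GP_\A$ is the class of such objects in $\A$. As in
\cite[Definition 4.1]{HZ}, which extends a notion of Zhang \cite{Zhang}, the
functor $T$ is \emph{compatible} if
\begin{enumerate}
\item[(C1)] $T(Q^\bullet)$ is exact for each exact complex $Q^\bullet$ of
projective objects of $\B$;
\item[(C2)] $\Hom_\A(P^\bullet,T(Q))$ is exact for each complete projective
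resolution $P^\bullet$ in $\A$ and each projective $Q\in\B$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $\A$ and $\B$ have enough projective objects.
\begin{enumerate}
\item Suppose that $\A$ has enough injective objects. If $\X$ and $\Y$ are
special precovering, then $\W$ is special precovering in $\C$. The converse is
true provided that $T$ is $\Y$-exact, $\X$ and $\Y$ are closed under extensions,
and $T(\Y\cap\Y^\perp)\subseteq\X^\perp$.
\item Suppose that $T$ is compatible. Then $\GP_\C$ is special precovering in
$\C$ if and only if $\GP_\A$ is special precovering in $\A$ and $\GP_\B$ is
special precovering in $\B$.
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{HZ} is this statement with two additional assumptions: both
$\A$ and $\B$ have enough injective objects throughout, and $T$ is $\Y$-exact in
both directions of (1). An example in \cite{HZ} is meant to show that
$\Y$-exactness is needed in the first direction, but it overlooks one module (see
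Remark \ref{rem:example}).

Part (2) uses the known description of $\GP_\C$, which goes back to work on
triangular matrix rings \cite{Zhang,ECT} and appears for comma categories in
\cite{HZ,PZH}. We derive it from one lemma on complexes. The converse in (1) is
proved by the splitting argument of \cite{HZ}. Nothing is taken from these papers
without proof, and we use only elementary homological algebra.

Since (2) does not involve injective objects, it also applies to the category
$\fmod R$ of finitely generated left modules over a left noetherian ring $R$. The
assertion about $\Mod$ below is \cite[Corollary 1.2]{HZ}.

\begin{cor}\label{cor:rings}
Let $\Lambda=\left(\begin{smallmatrix}R&U\\0&S\end{smallmatrix}\right)$, where
${}_RU$ has finite projective dimension and $U_S$ has finite flat dimension. The
Gorenstein projective objects are special precovering in $\Mod\Lambda$ if and
only if they are so in $\Mod R$ and in $\Mod S$. If $R$ and $S$ are left
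noetherian and ${}_RU$ is finitely generated, the same holds with $\fmod$ in
place of $\Mod$.
\end{cor}

Section 2 contains two lemmas on the functor $\p$. In Section 3 we construct the
precovers and prove Theorem \ref{thm:main}(1). In Section 4 we describe the
complete projective resolutions in $\C$ and prove Theorem \ref{thm:main}(2).
Numbered references to \cite{HZ} follow its arXiv version.

\section{The functor $\p$ and extension groups}

In this section we describe the objects of $\W$ and of its right orthogonal
class.

\begin{df}[\cite{FGR}]\label{df:comma}
An object $\ob{A}{B}_\varphi$ of $\C$ consists of $A\in\A$, $B\in\B$ and a
\emph{structure map} $\varphi:T(B)\to A$. A morphism
$\ob{a}{b}:\ob{A}{B}_\varphi\to\ob{A'}{B'}_{\varphi'}$ consists of $a:A\to A'$
and $b:B\to B'$ with $a\varphi=\varphi'T(b)$. The category $\C$ is abelian, with
kernels and cokernels computed componentwise.
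\end{df}

\begin{rem}\label{rem:proj}
Let $\q:\C\to\A\times\B$ be the exact functor that forgets the structure map. A
morphism $\p(A,B)\to\ob{C}{D}$ amounts to an arbitrary pair of morphisms $A\to C$
and $B\to D$. So $\p$ is left adjoint to $\q$; hence it is right exact and
preserves projective objects.

Epimorphisms $P\to A$ and $Q\to B$ give an epimorphism
$\p(P,Q)\to\ob{A}{B}_\varphi$. Thus $\C$ has enough projective objects, and each
of them is a direct summand of some $\p(P,Q)$ with $P$ and $Q$ projective. In
particular, if $\ob{A}{B}_\varphi$ is projective, then $\varphi$ is monic, and
$B$ and $\coker\varphi$ are projective.
\end{rem}

Let $\BXY$ be the class of objects $\ob{M}{Y}_\mu$ such that $Y\in\Y$, $\mu$ is
monic and $\coker\mu\in\X$. The first lemma is contained in
\cite[Proposition 2.5]{HZ} and its proof.

\begin{lem}\label{lem:shape}
We have $\BXY\subseteq\W$, with equality if $\X$ and $\Y$ are closed under
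extensions.
\end{lem}

\begin{proof}
If $\mu$ is monic, then $0\to\p(0,Y)\to\ob{M}{Y}_\mu\to\p(\coker\mu,0)\to0$ is
exact. This gives the inclusion. Conversely, let
$0\to\p(X',Y')\to\ob{M}{Y}_\mu\to\p(X'',Y'')\to0$ be exact. Then $Y$ is an
extension of $Y''$ by $Y'$. The snake lemma, applied to the three structure maps,
shows that $\mu$ is monic and that $\coker\mu$ is an extension of $X''$ by $X'$.
\end{proof}

Let $\ob{\X^\perp}{\Y^\perp}$ be the class of objects $\ob{C}{D}_\psi$ with
$C\in\X^\perp$ and $D\in\Y^\perp$. Recall that the derived functor $L_1T$
vanishes at $Y$ precisely when there is an exact sequence
$0\to Y_1\to Q\to Y\to0$ with $Q$ projective and $T(Y_1)\to T(Q)$ monic. The next
lemma is the standard comparison of extension groups along an adjunction; compare
\cite[Proposition 2.10]{HZ} and \cite[Lemma 3.1]{YQ}.

\begin{lem}\label{lem:perp}
We have $\ob{\X^\perp}{\Y^\perp}\subseteq\W^\perp$, with equality if $L_1T$
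vanishes on $\Y$.
\end{lem}

\begin{proof}
Let $V=(X,Y)\in\X\times\Y$ and $E=\ob{C}{D}_\psi\in\C$. Take an exact sequence
$0\to\Omega\to F\to V\to0$ in $\A\times\B$ with $F$ projective, and let $K$ be
the kernel of the epimorphism $\p F\to\p V$. The object $\p F$ is projective, and
$\p\Omega\to K$ is epic because $\p$ is right exact. Therefore
\begin{align*}
\Ext^1_\C(\p V,E)
&\cong\coker\bigl(\Hom(\p F,E)\to\Hom(K,E)\bigr)\\
&\hookrightarrow\coker\bigl(\Hom(\p F,E)\to\Hom(\p\Omega,E)\bigr)\\
&\cong\coker\bigl(\Hom(F,\q E)\to\Hom(\Omega,\q E)\bigr)\\
&\cong\Ext^1_\A(X,C)\oplus\Ext^1_\B(Y,D).
\end{align*}
If $L_1T(Y)=0$, we can choose the sequence so that $\p\Omega\to\p F$ is monic.
Then $\p\Omega\cong K$ and the injection is bijective. Finally, $\W$ contains the
objects $\p V$ and consists of extensions of them, so $E\in\W^\perp$ if and only
if $\Ext^1_\C(\p V,E)=0$ for all $V\in\X\times\Y$.
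\end{proof}

\section{A pullback and the proof of Theorem \ref{thm:main}(1)}

The following construction is the main point of the paper. It is used for both
parts of Theorem \ref{thm:main}.

\begin{prop}\label{prop:up}
Suppose that $\X$ and $\Y$ are special precovering and that, for each $Y\in\Y$,
the object $T(Y)$ embeds in an object of $\X^\perp$. Then $\W$ is special
precovering.
\end{prop}

\begin{proof}
Let $\ob{A}{B}_\varphi\in\C$. Choose a special $\Y$-precover $b:Y\to B$ and a
monomorphism $i:T(Y)\to I$ with $I\in\X^\perp$. Then
$u=(\varphi T(b),\,i):T(Y)\to A\oplus I$ is monic. Choose a special $\X$-precover
$X\to\coker u$, with kernel $N$, and pull back:
\[
\xymatrix@R=1.6pc{
 & & N\ar@{=}[r]\ar[d] & N\ar[d] & \\
0\ar[r] & T(Y)\ar[r]^-{\mu}\ar@{=}[d] & M\ar[r]\ar@{->>}[d]^{\pi}
 & X\ar[r]\ar@{->>}[d] & 0\\
0\ar[r] & T(Y)\ar[r]^-{u} & A\oplus I\ar[r] & \coker u\ar[r] & 0.}
\]
By the middle row and Lemma \ref{lem:shape}, $\ob{M}{Y}_\mu\in\W$. Let
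$a:M\to A$ be $\pi$ followed by the projection onto $A$. Then $a$ is epic and
$a\mu=\varphi T(b)$, so
\[
\ob{a}{b}:\ob{M}{Y}_\mu\longrightarrow\ob{A}{B}_\varphi
\]
is an epimorphism in $\C$. Since $\pi$ is epic with kernel $N$, there is an exact
sequence $0\to N\to\ker a\to I\to0$, whence $\ker a\in\X^\perp$. Also
$\ker b\in\Y^\perp$. By Lemma \ref{lem:perp}, the kernel of $\ob{a}{b}$ lies in
$\W^\perp$.
\end{proof}

For the converse we follow \cite{HZ}.

\begin{prop}\label{prop:down}
Suppose that $\X$ and $\Y$ are closed under extensions, $L_1T$ vanishes on $\Y$,
and $T(\Y\cap\Y^\perp)\subseteq\X^\perp$. If $\W$ is special precovering, then so
are $\X$ and $\Y$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:shape} and \ref{lem:perp}, $\W=\BXY$ and
$\W^\perp=\ob{\X^\perp}{\Y^\perp}$. Hence, for $B\in\B$, the second component of
a special precover of $\ob{0}{B}$ is a special $\Y$-precover of $B$.

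For $A\in\A$, a special precover of $\ob{A}{0}$ gives an exact sequence
\[
0\longrightarrow\ob{C}{Y}_\psi\xrightarrow{\ \ob{j}{1}\ }\ob{M}{Y}_\mu
\longrightarrow\ob{A}{0}\longrightarrow0,
\]
in which $\mu=j\psi$ is monic, $\coker\mu\in\X$, $C\in\X^\perp$ and
$Y\in\Y\cap\Y^\perp$. As $T(Y)\in\X^\perp$, the map $\mu$ has a left inverse $r$.
Then $rj$ is a left inverse of $\psi$. So $\coker\psi$ is a direct summand of $C$
and lies in $\X^\perp$. Dividing $C$ and $M$ by $T(Y)$ gives an exact sequence
$0\to\coker\psi\to\coker\mu\to A\to0$, which is a special $\X$-precover of $A$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(1)]
Injective objects belong to $\X^\perp$, so Proposition \ref{prop:up} gives the
first assertion. If $T$ is $\Y$-exact, then $L_1T$ vanishes on $\Y$, so
Proposition \ref{prop:down} gives the second.
\end{proof}

\begin{rem}\label{rem:example}
The example in \cite[Remark 3.10]{HZ} concerns the quiver $3\to2\to1$, bound by
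the path of length two. There $T$ is not $\Y$-exact, and the indecomposable
objects of $\W$ are the three indecomposable projectives $P(i)$ and the simple
module $S(3)$. The indecomposables in $\W^\perp$ are said to be just the
injectives, and it is concluded that $S(2)$ has no special precover. However, the
sequence $0\to S(2)\to P(3)\to S(3)\to0$ and the equality $\Hom(S(2),S(1))=0$
give $\Ext^1(S(3),S(1))=0$. So $S(1)$ also lies in $\W^\perp$, and
$0\to S(1)\to P(2)\to S(2)\to0$ is a special precover, in agreement with Theorem
\ref{thm:main}(1).
\end{rem}

\section{Complete projective resolutions and the proof of Theorem
\ref{thm:main}(2)}

In this section we show that Propositions \ref{prop:up} and \ref{prop:down} apply
to Gorenstein projective objects.

Let $P^\bullet$ be an exact complex of projective objects and $N$ any object. The
homology of $\Hom(P^\bullet,N)$ at $\Hom(P^{i-1},N)$ is
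$\Ext^1(Z^{i+1}(P^\bullet),N)$. Thus
\begin{equation}\label{eq:ext}
\Hom(P^\bullet,N)\text{ is exact}\iff
\Ext^1(Z^i(P^\bullet),N)=0\text{ for all }i.
\end{equation}
The following fact is well known (see \cite[Theorem 2.5]{Holm} for modules). We
recall the usual argument.

\begin{lem}\label{lem:closed}
In an abelian category with enough projective objects, the Gorenstein projective
objects are closed under extensions.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the class of objects $G$ with an exact sequence
$0\to G'\to G\to G''\to0$, where $G'$ and $G''$ are Gorenstein projective. By
\eqref{eq:ext}, projective objects lie in $\mathcal E^\perp$. By the horseshoe
lemma, each such $G$ is a quotient of a projective object with kernel in
$\mathcal E$. Now embed $G'$ and $G''$ in projective objects $P'$ and $P''$ with
Gorenstein projective cokernels. Since $\Ext^1(G'',P')=0$, the map $G'\to P'$
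extends to $G$. By the snake lemma, the resulting map $G\to P'\oplus P''$ is
monic with cokernel in $\mathcal E$. Iterating in both directions exhibits $G$ as
a cycle object of an exact complex of projectives all of whose cycle objects lie
in $\mathcal E$. This is a complete projective resolution by \eqref{eq:ext}.
\end{proof}

From now on $T$ is compatible. If $Q^\bullet$ is an exact complex of projectives
in $\B$, then the canonical map is an isomorphism
\begin{equation}\label{eq:cycles}
T(Z^i(Q^\bullet))\xrightarrow{\ \sim\ }Z^i(T(Q^\bullet)).
\end{equation}
Indeed, both sides are the cokernel of $T(Q^{i-2})\to T(Q^{i-1})$, the left one
by right exactness and the right one by (C1).

Let $E^\bullet=\ob{M^\bullet}{Q^\bullet}_\mu$ be any complex of projective
objects of $\C$, and put $P^\bullet=\coker\mu$. By Remark \ref{rem:proj},
$P^\bullet$ and $Q^\bullet$ are complexes of projectives, and we have an exact
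sequence of complexes
\begin{equation}\label{eq:ses}
0\to T(Q^\bullet)\xrightarrow{\ \mu\ }M^\bullet\to P^\bullet\to0.
\end{equation}
This sequence also underlies the arguments in \cite{Zhang,HZ}. Stating the next
lemma for complexes lets us treat both inclusions of Proposition \ref{prop:GP}
together.

\begin{lem}\label{lem:complexes}
The complex $E^\bullet$ is a complete projective resolution if and only if both
$P^\bullet$ and $Q^\bullet$ are.
\end{lem}

\begin{proof}
If $Q^\bullet$ is exact, then so is $T(Q^\bullet)$ by (C1). Hence \eqref{eq:ses}
shows that $E^\bullet$ is exact if and only if $P^\bullet$ and $Q^\bullet$ are
exact. We may therefore assume that all three are exact. By the definition of
morphisms in $\C$,
\[
\Hom\bigl(E^\bullet,\ob{A}{0}\bigr)\cong\Hom(P^\bullet,A),\qquad
\Hom\bigl(E^\bullet,\ob{0}{B}\bigr)\cong\Hom(Q^\bullet,B)
\]
for all $A\in\A$ and $B\in\B$. By Remark \ref{rem:proj}, it suffices to test
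$E^\bullet$ against $\p(P',0)$ and $\p(0,Q')$, with $P'$ and $Q'$ projective.

By the first isomorphism, $\Hom(E^\bullet,\p(P',0))$ is exact for all $P'$ if and
only if $P^\bullet$ is a complete projective resolution. So we may assume this as
well. Apply $\Hom(E^\bullet,-)$ to the exact sequence
$0\to\ob{T(Q')}{0}\to\p(0,Q')\to\ob{0}{Q'}\to0$. As the terms of $E^\bullet$ are
projective, we get an exact sequence of complexes
\[
0\to\Hom(P^\bullet,T(Q'))\to\Hom(E^\bullet,\p(0,Q'))\to\Hom(Q^\bullet,Q')\to0.
\]
The first complex is exact by (C2). Thus the second is exact for all $Q'$ if and
only if $Q^\bullet$ is a complete projective resolution.
\end{proof}

We recover the description in \cite[Proposition 4.7]{HZ}; see also \cite{PZH}.

\begin{prop}\label{prop:GP}
If $T$ is compatible, then $\GP_\C=\langle\p(\GP_\A,\GP_\B)\rangle$.
\end{prop}

\begin{proof}
Let $E^\bullet$ be a complete projective resolution in $\C$. By Lemma
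\ref{lem:complexes}, so are $P^\bullet$ and $Q^\bullet$. The three complexes in
\eqref{eq:ses} are exact, so taking cycles and using \eqref{eq:cycles} gives an
exact sequence
\[
0\to T(Z^0(Q^\bullet))\to Z^0(M^\bullet)\to Z^0(P^\bullet)\to0.
\]
Its first map is the structure map of $Z^0(E^\bullet)$. Hence
$Z^0(E^\bullet)\in\langle\p(\GP_\A,\GP_\B)\rangle$ by Lemma \ref{lem:shape}.

Conversely, let $P^\bullet$ and $Q^\bullet$ be complete projective resolutions in
$\A$ and $\B$. By Lemma \ref{lem:complexes}, $\p(P^\bullet,Q^\bullet)$ is one in
$\C$, and by \eqref{eq:cycles} its degree zero cycle object is
$\p(Z^0(P^\bullet),Z^0(Q^\bullet))$. So $\p(\GP_\A,\GP_\B)\subseteq\GP_\C$, and
Lemma \ref{lem:closed} finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(2)]
Put $\X=\GP_\A$ and $\Y=\GP_\B$. These classes are closed under extensions by
Lemma \ref{lem:closed}, and $\W=\GP_\C$ by Proposition \ref{prop:GP}. By (C2) and
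\eqref{eq:ext}, $T$ sends projective objects into $\X^\perp$.

Let $Y=Z^0(Q^\bullet)$, where $Q^\bullet$ is a complete projective resolution in
$\B$. By \eqref{eq:cycles}, $T(Z^i(Q^\bullet))\to T(Q^i)$ is monic for all $i$.
For $i=0$ this embeds $T(Y)$ in an object of $\X^\perp$, and for $i=-1$ it gives
$L_1T(Y)=0$. If moreover $Y\in\Y^\perp$, then
$0\to Y\to Q^0\to Z^1(Q^\bullet)\to0$ splits, so $Y$ is projective and
$T(Y)\in\X^\perp$. Propositions \ref{prop:up} and \ref{prop:down} now give the
two implications.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:rings}]
In either setting, the category of $\Lambda$-modules is the comma category of
$T=U\otimes_S-$, so we need only check that $T$ is compatible (compare
\cite[Proposition 4.4]{HZ}). Let $n$ be the flat dimension of $U_S$. For an exact
complex $Q^\bullet$ of projectives,
$\Tor_1^S(U,Z^i(Q^\bullet))\cong\Tor_{n+1}^S(U,Z^{i+n}(Q^\bullet))=0$, which
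gives (C1). For a complete projective resolution $P^\bullet$, the class of
objects $N$ with $\Hom(P^\bullet,N)$ exact contains the projectives and is closed
under cokernels of monomorphisms. It therefore contains all objects of finite
projective dimension. If $Q$ is projective, then $T(Q)$ is such an object, being
a direct summand of a direct sum of copies of $U$. This gives (C2).
\end{proof}

\end{document}
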